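# Weighted empirical processes under arbitrary sampling designs

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine when uniform limit theory under a two-phase design follows from the behavior of one inverse probability weighted mean at a time. The sampling indicators may depend on each other and on the data in any way. When the sampling probabilities are bounded away from zero, complete data maximal inequalities carry over to the design if and only if single weighted means obey Bernstein's inequality outside one event of small probability. When the smallest sampling probability $\sigma$ tends to zero, the passage from single functions to classes costs a factor $\log(1/\sigma)/\log\log(1/\sigma)$, and this order is exact. The extremal design also shows that suprema of positive selector processes cannot always be recovered from a union bound and a convex hull. As an application, we prove a Donsker theorem for systematic sampling from a sorted list.

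## 1. Introduction

In a two-phase study, inexpensive variables are recorded for a large sample and are used to choose the subjects on whom expensive variables will be measured. Weighted likelihood estimators (WLEs) compensate for this choice by inverse probability weighting (IPW). Their theory requires control of the IPW empirical process over infinite classes of functions. This is difficult because the sampling indicators are dependent in most designs.

Lin [14] pointed out the lack of a general tightness theory for such processes. Breslow and Wellner [6] and Saegusa and Wellner [20] treated stratified sampling without replacement by means of the exchangeable bootstrap, and [20] closes with the problem of other complex designs. Designs close to rejective sampling were studied in [4], and distribution functions under conditions on higher order inclusion probabilities in [5].

Han and Wellner [10] asked for an approach that does not depend on the form of the design. They proposed that uniform limit theory is essentially no harder than its finite-dimensional counterpart. A recent comment [7] shows that their global theorems fail under the stated hypotheses, and restores them under an additional sufficient condition.

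We work in the following setting:

- The complete data $W_i=(X_i,V_i)$, $i\le N$, are i.i.d. with law $P$. The $V_i$ are the phase I variables.
- Subject $i$ receives the weight $\xi_i/\pi(V_i)$, where $0<\sigma\le\pi\le1$.
- The sampling indicators $\xi_i\in\{0,1\}$ have an arbitrary joint law with the data.

Our goal is to find out how far one-function results determine the uniform theory. There are three main results.

First, for fixed $\sigma$ we characterize the designs that inherit asymptotic equicontinuity from complete data (Theorem 3.1). The criterion involves no function class, and it yields a Donsker theorem and a $Z$-theorem.

Second, we treat arbitrary $\sigma$ (Theorem 3.2). A one-function inequality is still necessary. It is sufficient up to a factor of order $\log(1/\sigma)/\log\log(1/\sigma)$, and no smaller factor is possible. The design that shows this gives a negative answer to the convex hull question for positive selector processes raised by Talagrand [21, Chapter 13] (Corollary 4.1).

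Third, we verify the criterion for unequal probability systematic sampling (Theorem 4.1). Given the data, this design may have only two possible samples. Nevertheless, on a suitably sorted list, its plain WLE is asymptotically at least as precise as all the adjusted WLEs of [20].

For Rademacher sums, the passage from one-dimensional to uniform domination follows from the Bednorz–Latała theorem [2]; see [12]. We use the related decomposition theorem of Bednorz and Martynek [3], which is our one deep external tool. For fixed $\sigma$, sufficiency of the criterion follows from it quite directly. The main new arguments are the sharp comparison for positive processes (Theorem 5.2) and the construction in Section 4.2. The proof of necessity adapts Nikishin's exhaustion argument [17].

Section 2 fixes notation and Section 3 states the main theorems. Section 4 treats the two designs just mentioned. Section 5 contains general results for point processes, and Section 6 lists open questions. The results of Section 3 are proved in the Appendix.

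## 2. Sampling designs and weighted processes

The sample space is standard Borel. Write $\pi_i=\pi(V_i)$ and
$$
\mathbb P_N^\pi f=\frac1N\sum_{i=1}^N\frac{\xi_i}{\pi_i}f(W_i),\qquad \mathbb G_N^\pi=\sqrt N(\mathbb P_N^\pi-P).
$$
The complete data empirical process is $\mathbb G_N$, and $\|\nu\|_{\mathcal F}=\sup_{f\in\mathcal F}|\nu f|$. Function classes are countable subsets of $L_1(P)$. The results extend in the usual way to pointwise measurable classes. The letters $C$ and $c$ denote positive universal constants.

Let $c_0$ be a constant with $\Pr(\xi_i=1\mid W_i)\le c_0\pi_i$ for all $i$. We may take $c_0=1$ if $\pi$ is the true inclusion probability, and $c_0=1/\sigma$ in every case.

Let $\eta_i$ be the indicators of Bernoulli sampling, which given the data are independent with means $\pi_i$. With independent Rademacher signs $\varepsilon_i$, put
$$
R_N(\mathcal F)=E\Big\|\frac1{\sqrt N}\sum_i\varepsilon_i\delta_{W_i}\Big\|_{\mathcal F},\qquad
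R_N^\pi(\mathcal F)=E\Big\|\frac1{\sqrt N}\sum_i\frac{\varepsilon_i\eta_i}{\pi_i}\delta_{W_i}\Big\|_{\mathcal F}.
$$
These are the quantities bounded by the usual maximal inequalities for complete data and for Bernoulli sampling. Jensen's inequality and the contraction principle give
$$
R_N\le R_N^\pi\le R_N/\sigma. \tag{2.1}
$$

We often regard the phase II sample as a point process. Let
$$
Z=\sum_i\xi_i\delta_{W_i},\qquad d\mu=N\pi\,dP,\qquad \psi(h)=\mu(\cosh h-1).
$$
Then $\mathbb G_N^\pi f=(Z-\mu)h$ for $h=f/(\pi\sqrt N)$. Finally, set
$$
\ell=\log(1+1/\sigma),\qquad \Lambda=\Lambda(\sigma)=\frac{\ell}{\log(1+4\ell)}.
$$
We have $\Lambda\ge1/2$, and $\Lambda\sim\log(1/\sigma)/\log\log(1/\sigma)$ as $\sigma\to0$.

## 3. Uniform theory under a general design

### 3.1. Conditions on the design

The first condition concerns a sequence of designs and the second a single design.

**Condition 3.1 (Bernstein).** For every $\delta>0$ there are $\kappa<\infty$ and events $A_N$ such that, for all large $N$, $\Pr(A_N)\ge1-\delta$ and
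$$
\Pr\Big(|\mathbb G_N^\pi f|>\kappa\big\{\sqrt{rPf^2}+r\|f\|_\infty/\sqrt N\big\},\ A_N\Big)\le e^{-r}
$$
for all bounded $f$ and all $r\ge1$.

**Condition 3.2 (Bennett, with constant $\kappa\ge1$ on an event $A$).** For all bounded $h$ and all $r\ge1$,
$$
\Pr\big(|(Z-\mu)h|>\kappa\{r+\psi(h)\},\ A\big)\le e^{-r}.
$$

The events do not depend on the function. Probabilities refer to both phases together, so nothing is required conditionally on phase I. Bernoulli sampling satisfies Condition 3.2 with $\kappa=2$ on the whole probability space.

### 3.2. Sampling probabilities bounded away from zero

**Theorem 3.1.** *Fix $\sigma>0$. For an arbitrary sequence of designs, the following are equivalent:*

*(a) $\|\mathbb G_N^\pi\|_{\mathcal F_N}=o_P(1)$ for every sequence of classes with $R_N(\mathcal F_N)\to0$.*

*(b) $\|\mathbb G_N^\pi\|_{\mathcal F_N}=O_P(R_N(\mathcal F_N))$ for every sequence of classes.*

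*(c) Condition 3.1 holds.*

**Remark 3.1.** Classes that change with $N$ arise whenever a nuisance parameter is estimated by sieves or at a nonregular rate. Statement (a) is the analogue, for general designs, of Lemma 5.4 of [20].

**Corollary 3.1.** *Fix $P$ and $\sigma$, and assume Condition 3.1.*

*(1) If $\mathcal F$ is $P$-Donsker and $\|P\|_{\mathcal F}<\infty$, then $\mathbb G_N^\pi$ is asymptotically $L_2(P)$-equicontinuous and asymptotically tight in $\ell^\infty(\mathcal F)$. It therefore converges weakly whenever its finite-dimensional laws do.*

*(2) Let $\{\phi_{\vartheta,u}:\|\vartheta-\vartheta_0\|<\delta,\ u\in\mathcal U\}$ be such a class, with $\sup_uP(\phi_{\vartheta,u}-\phi_{\vartheta_0,u})^2\to0$ as $\vartheta\to\vartheta_0$. Suppose that $\Psi(\vartheta)=P\phi_{\vartheta,\cdot}\in\ell^\infty(\mathcal U)$ vanishes at $\vartheta_0$ and has there a Fréchet derivative $\dot\Psi$ that is continuously invertible on its range. If $\hat\vartheta_N$ is consistent and $\sup_u|\mathbb P_N^\pi\phi_{\hat\vartheta_N,u}|=o_P(N^{-1/2})$, then*
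$$
\sqrt N\,\dot\Psi(\hat\vartheta_N-\vartheta_0)=-\mathbb G_N^\pi\phi_{\vartheta_0,\cdot}+o_P(1).
$$

For the likelihood equations in [20, Theorem 3.1], part (2) gives
$$
\sqrt N(\hat\theta_N-\theta_0)=\mathbb G_N^\pi\tilde\ell_0+o_P(1),
$$
where $\tilde\ell_0$ is the complete data efficient influence function.

### 3.3. Small sampling probabilities

When $\sigma$ is small, the natural benchmark is Bernoulli sampling with the same probabilities. The next theorem is nonasymptotic.

**Theorem 3.2.** *(1) Under Condition 3.2, every class $\mathcal F$ satisfies*
$$
E\big[\|\mathbb G_N^\pi\|_{\mathcal F}1_A\big]\le C\{\kappa\Lambda(\sigma)+c_0\}R_N^\pi(\mathcal F).
$$

*(2) Conversely, let $K\ge1$ and suppose that $\Pr(\|\mathbb G_N^\pi\|_{\mathcal F}>KR_N^\pi(\mathcal F))\le\delta$ for every $\mathcal F$. Then Condition 3.2 holds with $\kappa=3K$ on an event of probability at least $1-\delta$.*

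*(3) For every sufficiently small $\sigma$ there are $N$, $P$, a constant $\pi\ge\sigma$ and a design with the following properties. The inclusion probabilities given the data equal $\pi$. Condition 3.2 holds with $\kappa=10$ on the whole probability space. For some finite class $\mathcal F$ of indicators,*
$$
\Pr\big(\|\mathbb G_N^\pi\|_{\mathcal F}\ge c\Lambda(\sigma)R_N^\pi(\mathcal F)\big)\ge1/2 .
$$

**Remark 3.2.** In part (3) even uniform consistency is lost. The proof shows that $\|\mathbb P_N^\pi-P\|_{\mathcal F}\ge1/8$ with probability at least $1/2$. Under Bernoulli sampling, the mean of the same quantity tends to zero with $\sigma$.

## 4. Examples

### 4.1. Systematic sampling from a sorted list

Suppose that $V$ includes a sorting key $\tau$. After breaking ties at random and transforming, we may take $\tau$ uniform on $(0,1)$. List the subjects by increasing key. Madow's design [15] draws one independent uniform variable $S_0$ on $(0,1)$ and sets
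$$
S_j=S_{j-1}+\pi_{(j)},\qquad \xi_{(j)}=\lfloor S_j\rfloor-\lfloor S_{j-1}\rfloor .
$$

**Theorem 4.1.** *Let $P$ be arbitrary and let $\pi\ge\sigma$ be measurable.*

*(1) Systematic sampling satisfies Condition 3.1 with no exceptional event.*

*(2) Suppose that $\tau$ determines $V$. For every $P$-Donsker class with $\|P\|_{\mathcal F}<\infty$, $\mathbb G_N^\pi$ converges weakly in $\ell^\infty(\mathcal F)$ to the centered linear Gaussian process with variance*
$$
\operatorname{Var}f+E\Big[\frac{1-\pi(V)}{\pi(V)}\operatorname{Var}(f\mid V)\Big]. \tag{4.1}
$$

*Proof.* (1) For bounded $h$, put $Dh=\sum_i(\xi_i-\pi_i)h(W_i)$. First let the phase I size be Poisson with mean $N$. We use an $L_2$ estimate of Feynman–Kac type, as in [23].

Let $b(s)=s-\lfloor s\rfloor-1/2$, so that $\xi_{(j)}-\pi_{(j)}=b(S_{j-1})-b(S_j)$. For $w=(x,v)$ define an operator on $L_2(\mathbb R/\mathbb Z)$ by
$$
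T_w\varphi(s)=e^{h(w)\{b(s)-b(s')\}}\varphi(s'),\qquad s'=s+\pi(v).
$$
By the arithmetic–geometric mean inequality,
$$
2\varphi(s)T_w\varphi(s)\le e^{2h(w)b(s)}\varphi(s)^2+e^{-2h(w)b(s')}\varphi(s')^2 .
$$
Integration and translation invariance give $\langle\varphi,T_w\varphi\rangle\le\cosh h(w)\,\|\varphi\|^2$.

Let $\varphi_t(s)$ be the mean of the exponential of the contribution to $Dh$ from keys above $t$, when the running sum at $t$ is $s$. Then $\varphi_1=1$ and $-\dot\varphi_t=NE[T_W-I\mid\tau=t]\varphi_t$ for almost every $t$. Hence
$$
-\frac d{dt}\|\varphi_t\|^2\le2NE[\cosh h(W)-1\mid\tau=t]\,\|\varphi_t\|^2,
$$
and Gronwall's inequality yields
$$
Ee^{Dh}\le\|\varphi_0\|\le\exp\{NP(\cosh h-1)\}. \tag{4.2}
$$

Now fix the phase I size at $N$, and suppose that $h$ vanishes outside either $\{\tau\le1/2\}$ or $\{\tau>1/2\}$. Then $Dh$ depends only on the subjects in that half and on the running sum modulo one on entering it. The latter is uniform and independent of the data. The law of these subjects has density at most
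$$
\frac{\max_j\Pr(\mathrm{Poi}(N/2)=j)}{\Pr(\mathrm{Poi}(N)=N)}\le2
$$
relative to its Poisson version. So (4.2) holds on each half with an extra factor 2.

Since $\mathbb G_N^\pi f=\mathbb G_Nf+N^{-1/2}D(f/\pi)$, Chernoff's bound on the two halves and Bernstein's inequality for $\mathbb G_N$ give Condition 3.1.

(2) Expanding (4.2) at zero gives $E(Dh)^2\le NPh^2$ in the Poisson case. The density bound then gives $E(Dh)^2\le4NPh^2$ for fixed $N$, and this extends to all $h\in L_2(P)$.

If $h$ is a step function of $\tau$, then $Dh=O(1)$ by telescoping. Such functions are dense among square integrable functions of $V$. Hence $Dh=o_P(\sqrt N)$ for every square integrable $h(V)$. In the same way, $E|Dh|\le NP|h|$ gives $Dh=o_P(N)$ for every integrable $h(V)$.

With $m=E[f\mid V]$ it follows that
$$
\mathbb G_N^\pi f=\mathbb G_Nm+N^{-1/2}\sum_i\frac{\xi_i}{\pi_i}(f-m)(W_i)+o_P(1).
$$
Given all the $V_i$ and $\xi_i$, the last sum has independent centered terms. Its conditional variance tends in probability to $E[\operatorname{Var}(f\mid V)/\pi(V)]$. Lindeberg's condition holds because $\xi_i/\pi_i\le1/\sigma$. The limit is thus normal with variance (4.1). The Cramér–Wold device and Corollary 3.1(1) finish the proof. ∎

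**Remark 4.1.** A key that determines $V$ always exists, since a standard Borel space embeds measurably in the line. For $f=\tilde\ell_0$, (4.1) is the variance obtained by optimal augmentation [19]. It is no larger than any of the variances $\Sigma$ and $\Sigma_\#$ in [20] at the same sampling probabilities. An analogous effect of fine stratification in experiments is studied in [1].

### 4.2. Sampling orthogonal vectors

We now prove Theorem 3.2(3). The sample will be a clique in a sparse orthogonality graph. Such graphs are familiar from Ramsey theory; see, for example, [8].

Let $k\ge4$, let $q\in[k^2,2k^2]$ be prime, and put $d=12k$. Equip $\mathbb F_q^d$ with a nondegenerate alternating form $[\cdot,\cdot]$. Let
$$
\Omega=\mathbb F_q^d\setminus\{0\},\qquad n=|\Omega|,\qquad p=k/n.
$$
Set $U_0=\{0\}$. For $j=1,\dots,k$, draw $x_j$ uniformly from $U_{j-1}^\perp\setminus U_{j-1}$, and let $U_j$ be the span of $x_1,\dots,x_j$.

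The $x_j$ are distinct and pairwise orthogonal. Each is uniform on $\Omega$, because the symplectic group acts transitively on $\Omega$. Let $\zeta\in\{0,1\}^\Omega$ be the indicator of $\{x_1,\dots,x_k\}$, so that $E\zeta_x=p$.

**Lemma 4.1.** *For every $g\ge0$ on $\Omega$,*
$$
E\prod_{j=1}^kg(x_j)\le2\Big(\frac1n\sum_{x\in\Omega}g(x)^2\Big)^{k/2}.
$$

*Proof.* Normalize so that $\sum_xg(x)^2=n$, and set $g(0)=0$. Let
$$
\hat g(y)=q^{-d}\sum_xg(x)\mathrm e([y,x]),
$$
where $\mathrm e$ is a nontrivial additive character of $\mathbb F_q$. Then $\sum_y|\hat g(y)|^2\le1$, and the average of $g$ over $U^\perp$ is $\sum_{y\in U}\hat g(y)$ for every subspace $U$. Call $y$ *heavy* if $|\hat g(y)|>q^{-k}$. There are at most $q^{2k}$ heavy vectors.

We split the expectation according to the span $H$ of the heavy vectors in $U_k$, and the set $J$ of steps at which $\dim(U_j\cap H)$ increases. If $\dim H=r$, then $|J|=r\le k$. There are at most $(q^{2k}k)^r$ such pairs $(H,J)$. Fix one.

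At every step, all heavy vectors of $U_{j-1}$ must lie in $H$. On this event,
$$
E[g(x_j)\mid x_1,\dots,x_{j-1}]\le\frac{q^r+q^{j-1}q^{-k}}{1-q^{2k-d}}\le\gamma q^r,\qquad \gamma=\frac{1+1/q}{1-q^{-10k}}.
$$
At a step $j\in J$, the vector $x_j$ must lie in $U_{j-1}+H$, which has at most $q^{2k}$ elements. Each has conditional probability at most $2q^{k-d}$. By Cauchy–Schwarz,
$$
E[g(x_j)1\{x_j\in U_{j-1}+H\}\mid x_1,\dots,x_{j-1}]\le2q^{k-d}q^kq^{d/2}=2q^{-4k}.
$$
Condition successively and sum over $(H,J)$ to obtain
$$
E\prod_jg(x_j)\le\sum_{r\ge0}(q^{2k}k)^r(2q^{-4k})^r(\gamma q^r)^k=\gamma^k\sum_{r\ge0}(2kq^{-k})^r\le2 .\qquad∎
$$

Define $\chi(a)=\frac12(e^{2a}-1)+(e^{2a}-1)^2$. We claim that for all $a\in\mathbb R^\Omega$,
$$
Ee^{\langle a,\zeta\rangle}\le2\prod_x\{1+p\chi(a_x)\}. \tag{4.3}
$$
Let $u_x=\frac p2(e^{2a_x}-1)$. Where $u_x>1$, use $e^{a_x\zeta_x}\le e^{a_x}\le1+p\chi(a_x)$, and then replace $a_x$ by zero. For the remaining coordinates, Lemma 4.1 with $g=e^a$ gives the bound $2\exp\sum_xu_x$. There $e^{u_x}\le1+u_x+u_x^2\le1+p\chi(a_x)$, which proves (4.3).

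Since $\chi(a)=e^{4a}-\frac32e^{2a}+\frac12$, power series give
$$
\chi(a)\le a+2(\cosh4a-1)\quad(a\in\mathbb R),\qquad \chi(a)\le e^{4a}-1\quad(a\ge0). \tag{4.4}
$$

*Proof of Theorem 3.2(3).* Take the largest $k$ with $(2k^2)^{12k}\le1/\sigma$. Then $p\ge\sigma$ and $k\ge c\Lambda(\sigma)$. Let $W=V$ be uniform on $\Omega$, and let $N=n$ and $\pi=p$.

Draw $\zeta$ independently of the data. If $i$ is the first subject with the value $W_i$, set $\xi_i=\zeta_{W_i}$. Sample all other subjects independently with probability $p$. Every inclusion probability given the data is then $p$.

By (4.3) and $e^a-1\le\chi(a)$,
$$
Ee^{Zh}\le2E\prod_i\{1+p\chi(h(W_i))\}\le2\exp\mu\chi(h).
$$
With (4.4) this gives $Ee^{(Z-\mu)h/4}\le2e^{2\psi(h)}$. Chernoff's bound for $\pm h$ yields Condition 3.2 with $\kappa=10$.

Let $\mathcal C$ be the family of sets of $k$ pairwise orthogonal vectors in $\Omega$, and let $\mathcal F$ consist of their indicators. Under Bernoulli sampling, the number of sampled subjects in any member of $\mathcal C$ is at most one plus the number of orthogonal sampled pairs. The mean number of such pairs is at most $k^2/(2q)\le1/2$. Thus $p\sqrt N\,R_N^\pi(\mathcal F)\le3/2$.

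Under our design, consider $\Gamma=\{x_1,\dots,x_k\}\in\mathcal C$. Each $x_j$ is absent from the phase I data with probability at most $1/e$. By Markov's inequality, $Z(\Gamma)\ge k/4$ with probability at least $1-4/(3e)>1/2$. Also $\mu(\Gamma)=kp\le k/8$. On this event $p\sqrt N\|\mathbb G_N^\pi\|_{\mathcal F}\ge k/8$, and hence $\|\mathbb G_N^\pi\|_{\mathcal F}\ge(k/12)R_N^\pi(\mathcal F)$. ∎

The construction has a consequence for independent variables. Let $\eta_x$, $x\in\Omega$, be i.i.d. Bernoulli$(p)$. For a countable set $T'\subset[0,\infty)^\Omega$, the union bound for $E\sup_{t\in T'}\langle t,\eta\rangle$ is
$$
\mathsf U(T')=\inf_{s>0}\Big\{s+\sum_{t\in T'}E(\langle t,\eta\rangle-s)_+\Big\}.
$$
The same bound holds for every $T$ in the *solid convex hull* of $T'$, the set of vectors dominated coordinatewise by a point of its closed convex hull.

For Gaussian processes, a union bound over a well chosen convex hull is always sharp up to a universal constant. The corresponding question for selector processes is posed in [21, Chapter 13]; see [13] for other canonical processes.

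**Corollary 4.1.** *The set $T=\{1_\Gamma:\Gamma\in\mathcal C\}$ satisfies $E\sup_{t\in T}\langle t,\eta\rangle\le3/2$. Every $T'$ whose solid convex hull contains $T$ satisfies*
$$
\mathsf U(T')\ge k/144\ge c\Lambda(p).
$$

*Proof.* The first claim follows by counting orthogonal pairs as above. For the second, we show that
$$
\Pr(\langle t,\zeta\rangle>24s)\le6\Pr(\langle t,\eta\rangle>s)\qquad(t\ge0,\ s>0). \tag{4.5}
$$
It suffices to bound the left side by $6\beta$ whenever $\Pr(\langle t,\eta\rangle>s)\le\beta$ and $0<\beta\le1/4$.

If $m$ coordinates of $t$ exceed $s$, then $1-(1-p)^m\le\beta$. Hence $\zeta$ meets these coordinates with probability at most $mp\le2\beta$. Set them to zero, obtaining $t'$.

Stopping each time a partial sum has grown by more than $s$ shows that $\Pr(\langle t',\eta\rangle>2js)\le\beta^j$. With $e^{2\lambda s}=\beta^{-1/2}$, this gives $Ee^{\lambda\langle t',\eta\rangle}\le2\beta^{-1/2}$. By (4.3) and (4.4),
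$$
\Pr(\langle t',\zeta\rangle>24s)\le e^{-6\lambda s}Ee^{\lambda\langle t',\zeta\rangle/4}\le2\beta^{3/2}Ee^{\lambda\langle t',\eta\rangle}\le4\beta .
$$
This proves (4.5).

Finally, $\sup_{t\in T'}\langle t,\zeta\rangle\ge k$ always. Integrating (4.5) gives, for every $s>0$,
$$
k/24\le s+6\sum_{t\in T'}E(\langle t,\eta\rangle-s)_+ .\qquad∎
$$

**Remark 4.2.** Park and Pham [18] proved that the event on which a positive selector process is large can be covered by simple events of small total probability. Here the orthogonal pairs provide such a cover. Corollary 4.1 shows that their theorem cannot be strengthened to a convex hull representation of the index set.

## 5. General results for point processes

In this section $\mu$ is a finite measure and $\Pi$ is a Poisson process with intensity $\mu$. The number of points of a process $Z$ is $|Z|$. We use the Mecke equation and the perturbation formula for Poisson processes [11, Chapters 4 and 19].

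### 5.1. Decomposition and chaining

Let $\gamma_1$ and $\gamma_2$ be Talagrand's chaining functionals.

**Theorem 5.1** (Bednorz and Martynek [3]; see also [21, Chapter 12]). *Let $\mathcal H$ be a finite class, and let $S=E\max_{h\in\mathcal H}|\sum_{x\in\Pi}\varepsilon_xh(x)|$. There are finite classes $\mathcal H_1\ni0$ and $\mathcal H_2$ with $\mathcal H\subset\mathcal H_1+\mathcal H_2$ and*
$$
\gamma_2(\mathcal H_1,L_2(\mu))+\gamma_1(\mathcal H_1,L_\infty(\mu))+E\max_{h\in\mathcal H_2}\Pi|h|\le CS .
$$

We also use generic chaining in the following form [9, Theorem 3.5]. Suppose that $X_0=0$ and
$$
\Pr\big(|X_h-X_{h'}|>\sqrt r\,d_2(h,h')+r\,d_\infty(h,h')\big)\le e^{-r}\qquad(r\ge1).
$$
Then
$$
E\max_{h\in\mathcal H_1}|X_h|\le C\{\gamma_2(\mathcal H_1,d_2)+\gamma_1(\mathcal H_1,d_\infty)\}. \tag{5.1}
$$

### 5.2. Comparison of positive processes

Chaining does not apply to $\mathcal H_2$. Bounding the phase II sample by the whole phase I sample would cost a factor $1/\sigma$ there. The next theorem reduces this factor to $\Lambda$.

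**Theorem 5.2.** *Let $Z$ be a point process with at most $N$ points, and let $\kappa\ge1$. Assume that:*

*(i) for each $j$, the $j$th factorial moment measure of $Z$ is at most $(\mu/\sigma)^{\otimes j}$;*

*(ii) $Ee^{Zf/\kappa}\le4\exp\mu(e^f-1)$ for all bounded $f\ge0$.*

*Then every finite class $\mathcal H$ of functions with values in $[0,B]$ satisfies*
$$
E\|Z\|_{\mathcal H}\le160\,\kappa\Lambda\,E\|\Pi\|_{\mathcal H}+12\kappa B .
$$

The proof replaces Poisson points by a thinned copy of $Z$, one scale of function values at a time. The inserted points are hidden among independent Poisson points, so they reveal little about the rest of $Z$. Planting in independent noise is used for the spread lemma in [16]. Our first lemma bounds the information revealed.

**Lemma 5.1.** *If $Z$ has boundedly many points, satisfies (i) and is independent of $\Pi$, then*
$$
\mathrm{KL}(Z+\Pi\,\|\,\Pi)\le\ell E|Z|.
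$$

*Proof.* By (i), $Z$ has Janossy densities $J$. That is, $E\Phi(Z)=\sum_j(j!)^{-1}\int\Phi J\,d\mu^{\otimes j}$. By the multivariate Mecke equation, the law of $Z+\Pi$ has density $L(y)=\sum_{z\subset y}J(z)$ relative to the law of $\Pi$.

The same equation shows that $\rho(z)=E\sum_{z'\subset\Pi}J(z+z')$ is the factorial moment density of $Z$. So $\rho(z)\le\sigma^{-|z|}$ almost everywhere, and
$$
E[L(Z+\Pi)\mid Z]=\sum_{z\subset Z}\rho(z)\le(1+1/\sigma)^{|Z|}.
$$
Apply Jensen's inequality to $E\log L(Z+\Pi)$, conditionally on $Z$. ∎

Fix an integer $L$ and put $\omega_l=2^{-l}B$ for $1\le l\le L$. For counting measures $y_1,\dots,y_L$ define
$$
F(y_1,\dots,y_L)=\max_{h\in\mathcal H}\sum_l\omega_l\,y_l\{h>\omega_l\}.
$$
The second lemma allows independent Poisson processes at different scales. It is in the spirit of Talagrand's chopping maps [21, Chapter 10].

**Lemma 5.2.** *For independent copies $\Pi_1,\dots,\Pi_L$ of $\Pi$,*
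$$
EF(\Pi_1,\dots,\Pi_L)\le2E\|\Pi\|_{\mathcal H}.
$$

*Proof.* Let $\Delta_l(x)\in[0,\omega_l]$ be the increase in $F$ when $x$ is added to coordinate $l$. Let $\Delta(x)$ be the increase when $x$ is added to all coordinates.

If $l$ is the first index with $\Delta_l(x)>0$, the function attaining this increase has $h(x)>\omega_l$. It therefore gains $\omega_j$ in every coordinate $j>l$ as well. Hence $\Delta(x)\ge\sum_l\Delta_l(x)$.

Now put a common Poisson process of intensity $s\mu$ in all coordinates, and add independent processes of intensity $(1-s)\mu$. The derivative of $EF$ in $s$ is $E\mu(\Delta-\sum_l\Delta_l)\ge0$. At $s=1$ we have $F(\Pi,\dots,\Pi)\le2\|\Pi\|_{\mathcal H}$. ∎

*Proof of Theorem 5.2.* Let $h^*\in\mathcal H$ maximize $Zh$. Let $Z_l$ consist of the points of $Z$ with $\omega_l<h^*\le2\omega_l$, and put
$$
Q=\sum_l\omega_lE|Z_l|,\qquad n_l=\sum_{j\le l}E|Z_j| .
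$$
Then
$$
E\|Z\|_{\mathcal H}\le2Q+N\omega_L,\qquad \sum_l\omega_ln_l\le2Q. \tag{5.2}
$$
Let $M=\lceil8\kappa\Lambda\rceil\le10\kappa\Lambda$ and $\alpha=1/(2M)$.

Give each point of $Z$ an independent uniform time in $[0,1]$. Form $Y_l$ by adding to the marked $Z_l$ an independent Poisson process with intensity $\mu\otimes dt$. For a time interval $I$, write $Y_lI$ and $Z_lI$ for the locations of the points with times in $I$.

*Step 1: an information bound.* Regard $(Y_1,\dots,Y_l)$ as one process, marked by time and scale. The marked process $(Z_1,\dots,Z_l)$ satisfies (i) relative to the product of $\mu$, Lebesgue measure and counting measure. By Lemma 5.1, the divergence of $(Y_1,\dots,Y_l)$ from the Poisson law is at most $\ell n_l$.

Split time into $2M$ blocks of length $\alpha$. The blocks are exchangeable, and under the Poisson law they are independent. By the chain rule, the divergence is at least $\sum_jI_j$, where $I_j$ is the mutual information between block $j$ and the preceding blocks. Exchangeability makes $I_j$ nondecreasing, so $I_{M+1}\le\ell n_l/M$. Therefore
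$$
I(\text{first block};\ \text{last }M\text{ blocks})\le2\alpha\ell n_l. \tag{5.3}
$$

*Step 2: interpolation.* For $0\le s\le\alpha$, let $G_l(s)$ be the mean of $F$ at the configuration with these coordinates:

- $Y_j[0,\alpha]$ for $j<l$;
- $Y_l[0,s]$ plus a fresh Poisson process of intensity $(1-s/\alpha)\mu$ for $j=l$;
- fresh Poisson processes of intensity $\mu$ for $j>l$.

Then $G_l(\alpha)=G_{l+1}(0)$. Lemma 5.2 gives $G_1(0)\le2E\|\Pi\|_{\mathcal H}$, and evaluation at $h^*$ gives $G_L(\alpha)\ge\alpha Q$.

Let $\omega_lg(x)$ be the increase in $F$ when $x$ is added to coordinate $l$ of this configuration. Thus $g$ is a random function with values in $[0,1]$. Given $Z$ and the points that have already arrived, each remaining point of $Z_l$ has a uniform time in $(s,1]$. It therefore arrives at rate $1/(1-s)$. Together with the perturbation formula, this gives
$$
G_l'(s)=\omega_lE\Big[\frac{Z_l(s,1]\,g}{1-s}+\mu g-\frac{\mu g}{\alpha}\Big]
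=\omega_lE\Big[2Rg-\frac{\mu g}\alpha\Big], \tag{5.4}
$$
where $R=Y_l(1/2,1]$.

*Step 3: the one-function bound.* Let $\lambda=\log(1+4\ell)$, so that $\lambda>1$ and $\Lambda=\ell/\lambda$. The process $R$ is dominated by $Z$ plus an independent Poisson process of intensity $\mu$. So for deterministic $g_0$ with values in $[0,1]$, assumption (ii) gives
$$
Ee^{\lambda Rg_0/\kappa}\le4\exp\{2(e^\lambda-1)\mu g_0\}=4e^{8\ell\mu g_0}.
$$

The function $g$ depends only on the first block and on the fresh processes. The process $R$ depends only on the last $M$ blocks. Apply the Donsker–Varadhan inequality to $\lambda Rg/\kappa-8\ell\mu g$, comparing the joint law of $(g,R)$ with the product of its marginals. By (5.3),
$$
\frac\lambda\kappa E\,Rg\le2\alpha\ell n_l+\log4+8\ell E\mu g .
$$
Since $1/\alpha\ge16\kappa\Lambda$, the terms in $E\mu g$ make a nonpositive contribution to (5.4). We obtain
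$$
G_l'(s)\le\omega_l(n_l/4+3\kappa).
$$

Integrate over $s$, sum over $l$ and use (5.2):
$$
\alpha Q\le2E\|\Pi\|_{\mathcal H}+\alpha(Q/2+3\kappa B).
$$
Thus $Q\le8ME\|\Pi\|_{\mathcal H}+6\kappa B$. Use (5.2) again and let $L\to\infty$. ∎

## 6. Discussion

With bounded weights, the principle proposed in [10] holds once one-function theory is understood to include exponential tail bounds. Theorem 3.1 shows that nothing weaker will serve for all sequences of classes. With unbounded weights the principle fails, and Theorem 3.2 gives the exact order of the failure.

Some questions remain. Our necessity results use classes that may change with $N$, and we do not claim that Condition 3.1 is necessary when only fixed Donsker classes are considered. Finite-dimensional limits must still be found for each design, as in Theorem 4.1(2). We also do not know whether the factor $\Lambda(p)$ in Corollary 4.1 is the largest possible for convex hull representations.

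## Appendix: Proofs for Section 3

We first record a consequence of Condition 3.2. Apply it to $\lambda h$ with $1/\lambda=\max\{\|h\|_\infty,\sqrt{\mu h^2/r}\}$. Then $\psi(\lambda h)\le\lambda^2\mu h^2\le r$, so
$$
\Pr\big(|(Z-\mu)h|>2\kappa\{\sqrt{r\mu h^2}+r\|h\|_\infty\},\ A\big)\le e^{-r}. \tag{A.1}
$$

*Proof of Theorem 3.2(1).* By monotone convergence we may take $\mathcal F$ finite. Put $\mathcal H=\{f/(\pi\sqrt N):f\in\mathcal F\}$ and $R=R_N^\pi(\mathcal F)$.

Bernoulli sampling from $N'\sim\mathrm{Poi}(N)$ subjects produces a Poisson process $\Pi$ with intensity $\mu$. Hence the quantity $S$ of Theorem 5.1 is at most $E\lceil N'/N\rceil R\le2R$. Let $\mathcal H_1$ and $\mathcal H_2$ be as in that theorem. By (A.1) and (5.1),
$$
E\big[\|Z-\mu\|_{\mathcal H_1}1_A\big]\le C\kappa R .
$$

Let $b=E\max_{h\in\mathcal H_2}\Pi|h|\le CR$, and assume $b>0$, since otherwise we are done. Clearly $\|\mu\|_{\mathcal H_2}\le b$.

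Let $H=\max_{h\in\mathcal H_2}|h|$ and $D=\{H>2b\}$. By Markov's inequality, $e^{-\mu(D)}=\Pr(\Pi(D)=0)\ge1/2$. Restricting to the event $\Pi(D)=1$ shows that $b\ge e^{-\mu(D)}\mu(H1_D)$. Therefore
$$
EZ(H1_D)\le c_0\mu(H1_D)\le2c_0b .
$$

It remains to treat the functions $|h|1_{D^c}$, $h\in\mathcal H_2$, which take values in $[0,2b]$. We apply Theorem 5.2 to $1_AZ$. Assumption (i) holds because $Z\le\sum_i\delta_{W_i}$ and $NP\le\mu/\sigma$.

For bounded $f\ge0$ we have $\mu f+\psi(f)\le\mu(e^f-1)$. Condition 3.2 thus shows that $1_AZf/\kappa-\mu(e^f-1)$ exceeds $r\ge1$ with probability at most $e^{-r}$. Integration gives assumption (ii) with $2\kappa$ in place of $\kappa$.

These functions therefore contribute at most $C\kappa\Lambda b$. Adding the contributions proves the claim. ∎

*Proof of Theorem 3.2(2).* Consider collections of triples $(h_j,r_j,B_j)$, where $h_j$ is bounded, $r_j\ge1$, the events $B_j$ are disjoint, and
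$$
\Pr(B_j)\ge e^{-r_j},\qquad |(Z-\mu)h_j|>3K\{r_j+\psi(h_j)\}\ \text{ on }B_j .
$$
By Zorn's lemma there is a maximal collection. It is countable, and $\sum_je^{-r_j}\le1$. Let $A$ be the complement of $\bigcup_jB_j$. By maximality, Condition 3.2 holds on $A$ with $\kappa=3K$.

To bound $\Pr(A^c)$, take
$$
\mathcal F=\Big\{\frac{\pi\sqrt N\,h_j}{r_j+\psi(h_j)}\Big\}_j .
$$
We have $E\exp\sum_i\varepsilon_i\eta_ih(W_i)\le e^{\psi(h)}$. So the supremum defining $R_N^\pi(\mathcal F)$ exceeds $u\ge1$ with probability at most $2\sum_je^{-ur_j}\le2e^{-(u-1)}$. Hence $R_N^\pi(\mathcal F)\le3$.

On $A^c$ we have $\|\mathbb G_N^\pi\|_{\mathcal F}>3K\ge KR_N^\pi(\mathcal F)$. It follows that $\Pr(A^c)\le\delta$. ∎

*Proof of Theorem 3.1.* Clearly (b) implies (a).

Assume (a) and fix $\delta>0$. There is $K\ge1$ such that, for all large $N$ and all $\mathcal F$,
$$
\Pr\big(\|\mathbb G_N^\pi\|_{\mathcal F}>KR_N(\mathcal F)\big)\le\delta.
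$$
Otherwise there would be $N_j\uparrow\infty$ and classes violating this inequality with $K=j$. Rescaling them so that $R_{N_j}=1/j$ would contradict (a). Now (2.1), Theorem 3.2(2) and (A.1) give (c).

Assume (c), and split a bounded $h$ into $h'=h1\{|h|\le1\}$ and $h''=h-h'$. We have $\mu h'^2\le2\psi(h)$. Condition 3.1, applied to $\pi\sqrt Nh'$ and $2r$, gives
$$
|(Z-\mu)h'|\le3\kappa\{r+\psi(h)\}
$$
on $A_N$, except with probability $e^{-2r}$.

Also $\mu|h''|\le2\psi(h)$, and
$$
Ee^{Z|h''|}\le\exp\{NP(e^{|h''|}-1)\}\le e^{4\psi(h)/\sigma}.
$$
Thus $Z|h''|\le4\psi(h)/\sigma+2r$, except with probability $e^{-2r}$. Since $2e^{-2r}\le e^{-r}$, Condition 3.2 holds on $A_N$ with constant $3\kappa+2+4/\sigma$.

Theorem 3.2(1) with $c_0=1/\sigma$, together with (2.1) and Markov's inequality, gives (b). ∎

*Proof of Corollary 3.1.* (1) The class $\mathcal F$ is totally bounded in $L_2(P)$. For $\delta_N\downarrow0$, let $\mathcal F_N$ consist of the differences of its members with $L_2(P)$ norm below $\delta_N$. By symmetrization and [22, Lemma 2.3.11],
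$$
R_N(\mathcal F_N)\le2E\|\mathbb G_N\|_{\mathcal F_N}+\delta_N\to0 .
$$
Theorem 3.1(a) gives asymptotic equicontinuity. Theorem 3.1(b), applied to single functions, gives tightness of the marginals.

(2) By part (1) and consistency,
$$
\sqrt N\,\Psi(\hat\vartheta_N)=-\mathbb G_N^\pi\phi_{\hat\vartheta_N,\cdot}+o_P(1)=-\mathbb G_N^\pi\phi_{\vartheta_0,\cdot}+o_P(1)=O_P(1).
$$
Differentiability and invertibility give $\|\hat\vartheta_N-\vartheta_0\|=O_P(N^{-1/2})$. The left side therefore equals $\sqrt N\,\dot\Psi(\hat\vartheta_N-\vartheta_0)+o_P(1)$. ∎
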